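\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\newenvironment{enumroman}{\begin{enumerate}\renewcommand{\labelenumi}{$(\roman{enumi})$}}{\end{enumerate}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title{\bf Prescribed energy solutions to Schr\"odinger--Poisson--Slater equations below the embedding threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perera and Silva obtained solutions of every negative energy, and bifurcation from zero, for zero-mass Schr\"odinger--Poisson--Slater equations with a power of exponent $18/7<\sigma<3$. We prove both conclusions for $12/5<\sigma<18/7$, where the radial Coulomb--Sobolev embedding fails. The solutions are positive, and the nonlinearity is restricted only near zero. The bound $12/5$ is optimal. In particular, the pure power equation has infinitely many positive radial solutions in this range.
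\end{abstract}

\tableofcontents

\section{Introduction}

We study the zero-mass Schr\"odinger--Poisson--Slater equation
\begin{equation} \label{sps}
- \Delta u + \phi_u\, u = \lambda\, |u| u + g(u) \quad \text{in } \R^3, \qquad \phi_u = \frac{1}{4 \pi |x|} \star u^2,
\end{equation}
where $\lambda \in \R$ and $g : \R \to \R$ is continuous. In density functional models $\phi_u$ accounts for the Coulomb repulsion, and the local terms approximate the exchange effects. The model case is
\begin{equation} \label{model}
- \Delta u + \phi_u\, u = \lambda\, |u| u + |u|^{\sigma - 2}\, u \quad \text{in } \R^3, \qquad 2 < \sigma < 3.
\end{equation}
With $G(t) = \int_0^t g$, the energy of \eqref{sps} is
\[
\Phi_\lambda(u) = \int_{\R^3} \left(\frac12\, |\nabla u|^2 + \frac14\, \phi_u\, u^2 - \frac{\lambda}{3}\, |u|^3 - G(u)\right) dx.
\]
The prescribed energy problem asks, for a given $c$, for pairs $(\lambda,u)$ that solve \eqref{sps} and have $\Phi_\lambda(u) = c$ (see Ramos Quoirin et al.\ \cite{RSS}).

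Let $E_r(\R^3)$ be the space of radial $u \in D^{1,2}(\R^3)$ with $\int \phi_u\, u^2 < \infty$, normed by $\|u\|^2 = \int |\nabla u|^2 + (4\pi \int \phi_u\, u^2)^{1/2}$. It is contained in $L^\sigma(\R^3)$ exactly when $18/7 < \sigma \le 6$ (see Ruiz \cite[Theorem 1.2]{Ru} and Mercuri et al.\ \cite[Theorem 4]{MMV}). For $18/7 < \sigma < 3$, Perera and Silva \cite[Theorem 1.1]{PS} used a scaled Nehari manifold in this space to prove two results about \eqref{model}:
\begin{enumerate}
\item[(a)] every $c < 0$ is the energy of a solution for a sequence of values $\lambda \to \infty$;
\item[(b)] for every $\lambda \in \R$ there are nontrivial solutions whose norms and energies tend to zero.
\end{enumerate}
Their Theorem 1.5 allows an additional term $-|u|^{\tau-2}\, u$ with $3 < \tau < 6$. They later treated a Sobolev critical term \cite{PS2}. Results of type (b) for other nonlinearities are due to Mercuri and Perera \cite{MP} and Liu and Perera \cite{LP}, and more general operators are studied in Marinho et al.\ \cite{MMP} and Perera \cite{Pe}. These works are variational and stay within the range of the embedding.

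For $\sigma \le 18/7$ the energy of \eqref{model} is not finite on $E_r(\R^3)$. When $\lambda = 0$ the Poho\v{z}aev identity excludes nontrivial solutions for $\sigma \le 12/5$ (see \cite[Proposition 5.6]{MMV} and the discussion following it). We know of no existence result between these two exponents, even for $\lambda = 0$.

We show that the threshold for (a) and (b) is $12/5$. By a solution we mean a classical solution in $E_r(\R^3) \cap L^\sigma(\R^3)$. We say that a positive solution has $k$ layers if it has exactly $k$ local maxima as a function of $|x|$. Our only hypothesis on $g$ is
\begin{enumerate}
\item[$(G)$] $g$ is Lipschitz on some interval $[0,t_0]$, and $g(t)/t^{\sigma - 1} \to 1$ as $t \to 0^+$.
\end{enumerate}
We write $a \asymp b$ if $a/b$ stays between two positive constants.

\begin{theorem} \label{T1}
Let $12/5 < \sigma < 18/7$, assume $(G)$, and set $\delta = (5\sigma - 12)/(6 - 2\sigma) \in (0,1)$.
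\begin{enumroman}
\item Let $c < 0$. For every sufficiently large integer $k$ there is a number $\lambda_{c,k} \asymp k^{1/(1-\delta)}$ such that \eqref{sps} with $\lambda = \lambda_{c,k}$ has a positive solution with $k$ layers and energy $c$.
\item Let $\lambda \in \R$. For every sufficiently large integer $k$, \eqref{sps} has a positive solution $u_k$ with $k$ layers. These solutions satisfy $- \Phi_\lambda(u_k) \asymp k^{-\delta}$ and $\|u_k\| + \|u_k\|_\infty \to 0$.
\end{enumroman}
\end{theorem}

The theorem applies to $g(t) = |t|^{\sigma-2}\, t + \nu\, |t|^{\tau-2}\, t$ for all $\nu \in \R$ and $\tau > \sigma$. So it extends both Theorems 1.1 and 1.5 of \cite{PS}, and in the new range it also allows two powers of the same sign and critical or supercritical $\tau$. Taking $\lambda = \nu = 0$ gives infinitely many positive radial solutions of $- \Delta u + \phi_u\, u = u^{\sigma-1}$.

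Both parts fail for smaller exponents.

\begin{theorem} \label{T2}
Let $2 < \sigma \le 12/5$. There is a $c_\sigma > 0$ such that whenever \eqref{model} has a nontrivial solution $u$, we have $\lambda > 0$ and $\Phi_\lambda(u) \le - c_\sigma$.
\end{theorem}

Together with \cite{PS} this gives the following characterization. It leaves out the single exponent $\sigma = 18/7$, which we do not settle.

\begin{theorem} \label{T3}
Let $2 < \sigma < 3$ and $\sigma \ne 18/7$. Each of {\rm (a)} and {\rm (b)} holds for \eqref{model} if and only if $\sigma > 12/5$.
\end{theorem}

We prove Theorem \ref{T1} by shooting from a very small value of $u(0)$. The solution then develops a chain of concentric layers far from the origin. We need it to decay after the last layer, with an electrostatic potential that tends to zero. For a thin chain the limit of the potential is positive because $\sigma < 18/7$. We bring this limit down to zero by increasing $\lambda$ in part $(i)$, and by thickening the chain in part $(ii)$.

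For the equation with a positive mass, solutions concentrating on one sphere were constructed for $\sigma < 18/7$ by D'Aprile and Wei \cite{DW} and Ruiz \cite{Ru2}. The use of an adiabatic invariant to describe many layers is taken from the work of Felmer and Torres \cite{FT} and Felmer and Mart\'{\i}nez \cite{FM} on Schr\"odinger equations with a given potential. Here the layers generate the potential, and the main difficulty is to show that a thick chain ends transversally (Lemma \ref{Lavg}).

Section \ref{S2} contains the shooting argument. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S3}.

\section{Shooting results} \label{S2}

We first study two limit problems, then set up the initial value problem and analyze its chains of layers. The existence results come last. Throughout this section $12/5 < \sigma < 18/7$ and
\[
n = \frac{2}{\sigma - 2} \in \left(\frac72,5\right), \qquad \gamma = \frac{4}{2n+1} = \frac{4\,(\sigma-2)}{\sigma+2} \in \left(\frac{4}{11},\frac12\right).
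\]

\subsection{Limit problems}

For $\theta \ge 0$ let $Q_\theta$ be the positive even homoclinic solution of $Q'' = Q - \theta Q^2 - Q^{\sigma-1}$, and set
\[
\gamma_\theta = 4 \int_\R (Q_\theta')^2 \Big/ \int_\R Q_\theta^2.
\]
This is positive and continuous in $\theta$. The identities $(Q_0')^2 = Q_0^2 - \frac{2}{\sigma}\, Q_0^\sigma$ and $\int ((Q_0')^2 + Q_0^2) = \int Q_0^\sigma$ give $\gamma_0 = \gamma$. As $\theta \to \infty$, $\theta Q_\theta$ converges in $H^1(\R)$ to the homoclinic solution of $Q'' = Q - Q^2$, so the same computation gives $\gamma_\theta \to 4/5$. We fix $\Theta > 0$ with
\begin{equation} \label{Theta}
2 \gamma_0 < 1 < 2 \gamma_\Theta.
\end{equation}

Let $h_\ast = - 1/(2n+2)$. For $h \in (h_\ast,0)$ the positive solutions of
\begin{equation} \label{osc}
Z'' = Z - Z^{\sigma-1}, \qquad \frac12\, (Z')^2 - \frac12\, Z^2 + \frac1\sigma\, Z^\sigma = h
\end{equation}
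are periodic. Let $P(h)$ be the period, $A(h)$ the integral of $(Z')^2$ over a period, and $S(h)$ the mean of $Z^2$. Then $A' = P$, and $A$ increases from $0$ to $A_0 = \int (Q_0')^2$. Averaging the second equation in \eqref{osc}, and the first one multiplied by $Z$, gives
\begin{equation} \label{vir}
S = (2n+2)\, |h| + (2n+1)\, A/P.
\end{equation}
As $h \to h_\ast$ we have $S \to 1$ and $P \to 2\pi/\sqrt{\sigma-2}$. We will use the theorem of Yagasaki \cite{Ya} (see also \cite{BDL}) that $P$ is increasing on $(h_\ast,0)$ for every $\sigma > 2$.

\begin{lemma} \label{Losc}
With $a = A(h)/A_0$, we have $\dfrac{1 - a^\gamma}{12} \le \dfrac{|h|}{S(h)} \le \dfrac{1 - a^\gamma}{4}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{AP}
|h|\, P \le A_0 - A \le 3\, |h|\, P.
\end{equation}
The left inequality holds because $P$ is increasing. For the right one, let $\varphi(Z) = Z \sqrt{s}$, where $s = 1 - \frac2\sigma\, Z^{\sigma-2}$ and $0 \le Z \le (1 + 1/n)^{n/2} < 2$. Since $2\varphi' = \sigma \sqrt s - (\sigma-2)/\sqrt s$, the function $\varphi$ is concave. Its maximum is $b_\ast = \sqrt{2|h_\ast|} = \sqrt{(\sigma-2)/\sigma}$. With $b = \sqrt{2|h|}$,
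\[
A_0 = 2 \int \varphi\, dZ, \qquad A = 2 \int_{\varphi > b} \sqrt{\varphi^2 - b^2}\, dZ, \qquad P = 2 \int_{\varphi > b} \frac{dZ}{\sqrt{\varphi^2 - b^2}}.
\]
If $b^2 \ge \frac34\, b_\ast^2$, then
\[
3\, |h|\, P \ge \frac98\, b_\ast^2\, \frac{2\pi}{\sqrt{\sigma-2}} = \frac{9\pi}{4\sqrt\sigma}\, b_\ast \ge 4 b_\ast \ge A_0.
\]
Let $b^2 < \frac34\, b_\ast^2$. On $\{\varphi > b\}$ we have $\varphi - \sqrt{\varphi^2 - b^2} \le |h|/\sqrt{\varphi^2 - b^2}$, so this set contributes at most $|h|\, P$ to $A_0 - A$. Let $d(y)$ be the sum of $1/|\varphi'|$ over the two points where $\varphi = y$. By concavity $d$ is increasing. So $\{\varphi \le b\}$ contributes $2 \int_0^b y\, d(y)\, dy \le 2\, |h|\, d(b)$, while $P \ge 2\, d(b) \operatorname{arcosh}(2/\sqrt3) = d(b) \ln 3 > d(b)$. This proves \eqref{AP}.

By \eqref{vir}, \eqref{AP}, and $4/\gamma = 2n + 1 < 2n+2 < 12$,
\[
\frac{4}{\gamma\, (1-a)} \le \frac{S}{|h|} \le 12 + \frac{12\, a}{\gamma\, (1-a)}.
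\]
Concavity of $t^\gamma$ gives $\gamma\, (1-a) \le 1 - a^\gamma$ and $\gamma\, (1-a)/a \ge a^{-\gamma} - 1$, and the lemma follows.
\end{proof}

Thick chains will be described by the averaged system
\begin{equation} \label{avg}
\dot U = (\gamma - m)\, U, \qquad \dot m = \kappa\, S(h) - m\, (1-m),
\end{equation}
where $\xi > 0$ is a parameter and $h$ and $\kappa$ are defined by
\begin{equation} \label{hk}
A(h) = A_0\, U^{-2/\gamma}, \qquad \kappa = \xi^2\, e^{3\gamma t/2}\, U^{n-1}.
\end{equation}

\begin{lemma} \label{Lavg}
There are $0 < \xi_0 < \xi_1$ with the following property. Let $(U,m)$ solve \eqref{avg} on $(0,t_1)$, where $0 < t_1 \le \infty$, with $U > 1$ and $0 \le m \le 1$. Assume that it is continuous up to the finite endpoints and that $U(0) = 1$, $m(0) = 0$. Then
\begin{enumroman}
\item $t_1 < \infty$;
\item if $U(t_1) = 1$, then $m(t_1) > \gamma$;
\item if $\xi \le 2\xi_0$, then $U(t_1) > 1$;
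\item if $\xi \ge \xi_1/2$, then $m(t_1) < 1$.
\end{enumroman}
\end{lemma}

\begin{proof}
Set $y = m - \gamma$, $D = \kappa S$, and $B = \kappa\, |h|$. By \eqref{hk} and \eqref{vir}, $\dot h = y\, (S/2 - (n+1)\, |h|)$, so
\[
\dot B = (2m - \gamma/2)\, B - yD/2.
\]
Lemma \ref{Losc} reads
\begin{equation} \label{BD}
(U^2 - 1)\, D/12 \le U^2 B \le (U^2 - 1)\, D/4.
\end{equation}
Let $L = y^2 + 4 U^2 B - (U^2 - 1)\, m\, (1-m)$. Differentiation gives $\dot L = 6\gamma\, U^2 B - (1 - 2\gamma)(U^2 - 1)\, \dot m$, that is,
\[
\dot L + (1-2\gamma)\, L = (1-2\gamma)\, y^2 + (4 - 2\gamma)\, U^2 B - (1-2\gamma)(U^2-1)\, D.
\]
Since $\gamma > 4/11$, we have $(4 - 2\gamma)/12 > 1 - 2\gamma$, so the right-hand side is nonnegative by \eqref{BD}. Using $L(0) = \gamma^2$ and the upper bound in \eqref{BD}, we get
\begin{equation} \label{L}
\gamma^2\, e^{-(1-2\gamma)\, t} \le L \le y^2 + (U^2 - 1)\, \dot y.
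\end{equation}
Write $U = \cosh \Xi$ with $\Xi > 0$. Then $\dot \Xi = - y \coth \Xi$ and
\begin{equation} \label{conc}
\ddot \Xi = - \frac{\cosh \Xi}{\sinh^3 \Xi} \left[y^2 + (U^2-1)\, \dot y\right] \le - \frac{\gamma^2\, e^{-(1-2\gamma)\, t}}{\sinh^3 \Xi}.
\end{equation}

$(i)$ If $t_1 = \infty$, the positive concave function $\Xi$ is nondecreasing. Then $|h|$, and hence $S$, is bounded away from zero for $t \ge 1$, while $\kappa \to \infty$. So $\dot m \to \infty$, contrary to $m \le 1$.

$(ii)$ We have $y(t_1) \ge 0$ since $U > 1$ before $t_1$, and $y(t_1)^2 = L(t_1) > 0$ by \eqref{L}.

$(iii)$ Suppose $U(t_1) = 1$ along a sequence $\xi \to 0$. Put $\zeta = \xi e^t$, $\zeta_1 = \xi e^{t_1}$, and $X(\zeta) = e^{-\gamma t}\, U(t)$, with $X = 1$ on $[0,\xi]$. Then $m = - \zeta X'/X$, the function $\zeta X$ is nondecreasing, and $X'' + 2X'/\zeta = - S X^n$ on $(\xi,\zeta_1)$. Since $S \le 4$, there is a fixed $\zeta_0 > 0$ such that $m < \gamma$ and $X \ge 1/2$ for $\zeta \le \zeta_0$. By $(ii)$, $\zeta_1 > \zeta_0$. So $\zeta_0/2 \le \zeta_1 X(\zeta_1) = \xi^\gamma \zeta_1^{1-\gamma}$, and $\zeta_1 \to \infty$. On compact subsets of $(0,\infty)$, $X$ is bounded away from zero, so $U \to \infty$ and $S \to 1$. Thus a subsequence of the functions $X$ converges to a positive radial solution of $- \Delta X = X^n$ in $\R^3$. There is no such solution for $1 < n < 5$ \cite{GS}.

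$(iv)$ The function $N = y^2 + 4B$ satisfies
\[
\dot N = (8m - 2\gamma)\, B - 2ym\, (1-m) \le 2N + 1, \qquad N(0) = \gamma^2 < (1-\gamma)^2.
\]
So there is a $t_0 > 0$, independent of $\xi$, such that $N < (1-\gamma)^2$ on $[0,\min\{t_0,t_1\}]$. In particular $m < 1$ there, and it suffices to show that $t_1 \le t_0$ for large $\xi$. If $t_1 > t_0$ along a sequence $\xi \to \infty$, then $|h| \le \xi^{-2}$ on $(0,t_0]$, so $\Xi \to 0$ uniformly there. By \eqref{conc}, $\ddot \Xi \to - \infty$ uniformly on $(0,t_0)$, which is impossible.
\end{proof}

\subsection{Formulation of the problem}

Our solutions will take values in $(0,t_0)$, so we may assume that $g$ is Lipschitz on $\R$. For $\eps > 0$ and $\theta \in \R$ let
\[
\alpha = \eps^{1/(3-\sigma)}, \qquad f(t) = \theta t^2 + \alpha^{1-\sigma} g(\alpha t), \qquad F(t) = \int_0^t f.
\]
The substitution
\begin{equation} \label{sub}
u(x) = \alpha\, v(r), \qquad \phi_u(x) = \alpha^{\sigma-2}\, V(r), \qquad r = \alpha^{(\sigma-2)/2}\, |x|, \qquad \lambda = \theta/\eps
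\end{equation}
leads to the initial value problem
\begin{equation} \label{ivp}
\left\{\begin{aligned}
& v'' + \frac2r\, v' = Vv - f(v), && v(0) = e^{-\ell}, && v'(0) = 0,\\
& V'' + \frac2r\, V' = - \eps^2 v^2, && V(0) = 1, && V'(0) = 0.
\end{aligned}\right.
\end{equation}
Its solution depends continuously on $(\eps,\theta,\ell)$. We consider two regimes, in both of which $\xi$ ranges over an interval $[\xi_0,\xi_1] \subset (0,\infty)$:
\begin{enumerate}
\item[(I)] $\ell = \xi\, \eps^{-1-\delta}$ and $\theta \in [0,\Theta]$, with $\xi_0, \xi_1$ to be chosen later;
\item[(II)] $\ell = \xi/\eps$ and $\theta = \lambda \eps$, with $\lambda$ fixed and $\xi_0, \xi_1$ given by Lemma \ref{Lavg}.
\end{enumerate}
From now on $\eps$ is sufficiently small, and $o(1)$ refers to $\eps \to 0$, uniformly in the other parameters. The letter $C$ denotes positive constants independent of $\eps$, $\theta$, $\xi$, and the number of layers. In Lemmas \ref{Lbasic}--\ref{Lstart} they are also independent of $\xi_0$ and $\xi_1$.

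In both regimes $\ell \to \infty$ and $\eps^2 \ell \to 0$. Let $\bar\theta = \theta$ in (I) and $\bar\theta = 0$ in (II). By $(G)$,
\begin{equation} \label{f}
f(t) = (1 + o(1))(\bar\theta t^2 + t^{\sigma-1})
\end{equation}
uniformly on bounded subsets of $(0,\infty)$. Set
\[
w = (rV)', \qquad m = - \frac{rV'}{V} = 1 - \frac wV, \qquad H = \frac12\, (v')^2 - \frac12\, V v^2 + F(v),
\]
and let $[0,T)$ be the largest interval on which $v$ and $w$ are positive. There
\begin{equation} \label{id}
w' = - \eps^2 r v^2, \qquad r m' = \frac{\eps^2 r^2 v^2}{V} - m\, (1-m), \qquad r H' = - 2\, (v')^2 + \frac m2\, V v^2.
\end{equation}

\begin{lemma} \label{Lbasic}
Let $\ell' = \ell - \sqrt\ell$.
\begin{enumroman}
\item On $[0,T)$, $V$ is decreasing, $rV$ is increasing, $0 \le m \le 1 - w$, $v \le C$, $v' \le v$, and $v^2 \ge - 2H$.
\item $T > \ell'$ and $v(\ell') \ge e^{-o(\ell)}$. On $(0,\ell']$ we have $v' > 0$, $v = o(1)$, and $w = 1 - o(1)$. Consequently $V(r) \ge (1 - o(1)) \min \{1,\ell/r\}$ on $(0,T)$.
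\item If $q < T$ and $v'(q) = 0$, then $|v'| \le 2v$ on $[0,q]$. If also $v''(q) \ge 0$, then $H \le - V v^2/20$ at $q$.
\end{enumroman}
\end{lemma}

\begin{proof}
$(i)$ The claims on $V$ and $m$ hold because $w$ decreases from $1$ and $V(r)$ is its mean over $[0,r]$. Fix $C_0$ with $\frac12\, (C_0/e)^{\sigma-2} > 1 + \pi^2$. While $v \le C_0$ we have $f(v) \ge v^{\sigma-1}/2$, and $y = v'/v$ satisfies
\begin{equation} \label{ric}
y' \le 1 - y^2 - 2y/r.
\end{equation}
So $y \le 1$ and $v \le e^{r-\ell}$. If $v$ first reached $C_0$ at $R$, then $v \ge C_0/e$ on $[R-1,R]$. There $rv$ would be a positive solution of $(rv)'' + (f(v)/v - V)\, rv = 0$ with a coefficient larger than $\pi^2$, contrary to Sturm's theorem. The last inequality follows from $F(v) \ge 0$ and $V \le 1$.

$(ii)$ For $r < \min \{\ell',T\}$, the bound $v \le e^{r-\ell}$ gives $v = o(1)$ and $1 - w \le \eps^2 \ell$. So $v'' + 2v'/r \ge \beta^2 v$ with $\beta = 1 - o(1)$. Hence $v' > 0$ and $v \ge e^{-\ell} \sinh(\beta r)/(\beta r)$, and the claims follow.

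$(iii)$ If $y(r) \le -2$, then $r > 2$, and by \eqref{ric} $y$ decreases from there on. So there is no later critical point. If $v''(q) \ge 0$, then $f(v) \le Vv$ at $q$, and $F(v) \le \frac{9}{20}\, f(v)\, v$ by \eqref{f}.
\end{proof}

In particular, if $T < \infty$, the solution continues past $T$ and $v(T)\, w(T) = 0$.

Let $z = V^{-n/2}\, v$. By \eqref{f} we can fix $\eta \in (0,1/4)$ such that $f(v) \le Vv/4$ wherever $z \le 2\eta$.

\begin{lemma} \label{Ltail}
Let $20 \le a < b < T$ and $J = \int_a^b \sqrt V\, dr$.
\begin{enumroman}
\item If $v' \ge 0$ on $[a,b]$ and $z(b) \le \eta$, then $v(a) \le 2 e^{-J/2}\, v(b)$.
\item If $v' \le 0$ on $[a,b]$ and $z(a) \le \eta$, then $z(b) \le 2 e^{-J/4}\, z(a)$.
\end{enumroman}
\end{lemma}

\begin{proof}
We have $r \sqrt V \ge 10$ on $[a,b]$. With $ds = \sqrt V\, dr$ and $y = v'/(v \sqrt V)$,
\[
\frac{dy}{ds} = 1 - y^2 - \frac{f(v)}{Vv} - \frac{2 - m/2}{r \sqrt V}\, y, \qquad \frac{d \ln v}{ds} = y, \qquad y \le \frac{d \ln z}{ds} \le y + \frac14.
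\]
In $(i)$, $z \le \eta$ throughout, and $dy/ds \ge 2/5$ where $y \le 1/2$. So $y \ge 1/2$ outside an initial interval of $s$-length at most $5/4$, and $e^{5/8} < 2$. In $(ii)$, as long as $z \le 2\eta$ we have $dy/ds \ge 1/2$ where $y \ge -1/2$. So $y \le - 1/2$ outside a set of $s$-length at most $1$. Measuring $s$ from $a$, we get $z \le e^{1/2 - s/4}\, z(a) < 2 \eta$, so this estimate continues up to $b$.
\end{proof}

\subsection{Chains of layers}

Let $\omega(d) = \min \{d,\sqrt{\ell d}\}$, so that $\omega(d) \ge \sqrt d - 1$. By Lemma \ref{Lbasic} $(ii)$, for each fixed $K$ we have $\int_a^b \sqrt V\, dr \ge \omega(b-a)/C$ whenever $a \le K \ell$ and $a < b < T$. The next lemma describes the layer that follows a small minimum.

\begin{lemma} \label{Llayer}
For each $K \ge 2$ there are $\eta_K, C > 0$ with the following property. Let $q = 0$, or let $q < T$ be a critical point of $v$ with $q \le K \ell$ and $1/\ell \le v(q) \le \eta_K$. Let $p \le q'$ be the next two critical points in $(q,T)$, each replaced by $T$ if it does not exist.
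\begin{enumroman}
\item If $q = 0$, then $p = (1 + o(1))\, \ell$. Otherwise $p - q \le C \ln (1/v(q))$.
\item On $[q,q')$, $v(r) \le C e^{- \omega(|r-p|)/C}$ and $|v'| + |Vv - f(v)| \ge Vv/C$.
\item If $p < T$, then $v''(p) < 0$, and $p - q$, $v(p)$, and $\int_q^p (v')^2$ are at least $1/C$.
\item If $q' < T$, then $v''(q') > 0$. If also $v(q') \ge 1/\ell$, then $q' - p \le C \ln (1/v(q'))$.
\item Suppose that $q' < T$ and $v(q) = o(1)$, and in regime {\rm (I)} also that $p = (1 + o(1))\, \ell$. Then
\begin{gather*}
H(q') - H(q) = \frac{V(p)}{2p}\, \big(m(p) - \gamma_{\bar\theta} + o(1)\big) \int_q^{q'} v^2\, dr,\\
w(q) - w(q') = (1 + o(1))\, \eps^2 p \int_q^{q'} v^2\, dr.
\end{gather*}
\end{enumroman}
\end{lemma}

\begin{proof}
We have $V \ge 1/(4K)$ for $r < \min \{2K\ell,T\}$. So $z(q) < \eta/2$ if $\eta_K$ is small. Let $a$ be the first point after $q$ where $z = \eta$, or $a = T$ if there is none. On $(q,a)$ we have $(r^2 v')' > 0$, so $v' > 0$. Lemma \ref{Ltail} $(i)$ gives $a - q \le C \ln (1/v(q))$ if $q > 0$. If $q = 0$, applying it from $\ell'$ gives $a = (1 + o(1))\, \ell$. In both cases it gives $v(r) \le C e^{-(a-r)/C}$ on $[q,a)$. If $a = T$, we are done.

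Let $a < T$. Integrating $H'$ from $q$, or from $\ell'$ if $q = 0$, gives $H(a) = H(q) + o(1)$, and $- v(q)^2/2 \le H(q) < 0$. On intervals of bounded length around $a$ we have $V = V(a) + o(1)$. So there $v$ is within $o(1)$ in $C^2$ of the solution of
\begin{equation} \label{frozen}
Y'' = V(a)\, Y - \bar\theta\, Y^2 - Y^{\sigma-1}
\end{equation}
with the same data at $a$. For small $\eta_K$ this solution is close to a homoclinic one. The latter crosses the level $\eta\, V(a)^{n/2}$ with positive slope, has a single nondegenerate maximum, and crosses the same level downward after a bounded time. All this is uniform in $V(a) \in [1/(4K),1]$ and $\bar\theta \in [0,\Theta]$. So $v$ does the same, unless $T$ is reached first. From then until $q'$, Lemma \ref{Ltail} $(ii)$ applies. On that part and on $[q,a]$ we have $z \le 2\eta$, so $Vv - f(v) \ge \frac34\, Vv$. This proves $(i)$--$(iv)$.

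In $(v)$, $H(a) = o(1)$. So along a subsequence $p - q$ and $q' - p$ tend to infinity and $v(p + \cdot)$ converges in $C^1_{\rm loc}$ to a homoclinic solution $Y$ of a limit of \eqref{frozen}. Since $V(p) \to 1$ in regime (I) and $\bar\theta = 0$ in regime (II), we have $4 \int (Y')^2 = \lim \gamma_{\bar\theta}\, V(p) \int Y^2$. By \eqref{id} and $\eps^2 \ell \to 0$, $m = m(p) + o(1)$ at bounded distance from $p$. We now integrate \eqref{id} and use dominated convergence, which is justified by $(ii)$ and $|v'| \le 2v$. When $q = 0$, the interval $[0,1]$ contributes only $O(e^{-2\ell})$.
\end{proof}

\begin{definition}
We say that $v$ has a \emph{$k$-chain} if its first $2k$ positive critical points $p_1 < q_1 < \dots < p_k < q_k$ lie in $(0,T)$ and are nondegenerate, and $v(q_i) > 1/\ell$ for $1 \le i < k$. We put $q_0 = 0$ and call $[q_{i-1},q_i]$ the $i$-th layer.
\end{definition}

The $p_i$ are maxima and the $q_i$ are minima. In particular $H(q_i) < 0$ by Lemma \ref{Lbasic} $(iii)$.

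\begin{lemma} \label{Lstart}
There is a $b > 0$ such that $v$ has a $k$-chain whenever $1 \le k \le b \min \{\ell,1/(\eps^2 \ell)\}$. For these $k$,
\[
- H(q_k) \asymp k/\ell, \qquad q_k \le (1 + o(1))\, \ell + Ck \ln (\ell/k).
\]
\end{lemma}

\begin{proof}
We show by induction on $i$ that Lemma \ref{Llayer} with $K = 2$ applies at $q = q_{i-1}$, that $q_i = q' < T$, and that
\begin{equation} \label{drop}
1/(C_1 \ell) \le H(q_{i-1}) - H(q_i) \le C_1/\ell,
\end{equation}
where $C_1$ depends only on the constants in that lemma.

Suppose this holds for all $i \le j$. For $1 \le i \le j$ we then have $- H(q_i) \asymp i/\ell$ and hence $v(q_i)^2 \ge i/(C\ell) > \ell^{-2}$. Lemma \ref{Llayer} $(i)$ and $(iv)$ give
\[
q_j \le (1 + o(1))\, \ell + C \sum_{i=1}^j \ln (\ell/i).
\]
This is the asserted bound, and it is less than $2\ell$ for small $b$. For $j \ge 1$, Lemma \ref{Lbasic} $(iii)$ gives $v(q_j)^2 \le Cb \le \eta_2^2$. So Lemma \ref{Llayer} applies at $q = q_j$.

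By part $(ii)$ of that lemma, each layer lowers $w$ by at most $C \eps^2 \ell$. So $m \le 1 - w \le Cb < 1/2$ on $[0,q')$. Since $v$ increases on $[q,p)$, it follows that $p < T$. By \eqref{id} and parts $(ii)$ and $(iii)$, for $r \in [p,q')$ and small $b$,
\[
H(r) - H(q) \le - \frac2p \int_q^p (v')^2\, dr + \frac{Cb}{\ell} \le - \frac{1}{C_1 \ell}.
\]
So $v^2 \ge 2/(C_1 \ell)$ on $[p,q')$. Then $q'$ is finite by $(ii)$, and $q' < T$ because neither $v$ nor $w$ vanishes there. The upper bound in \eqref{drop} follows from $(ii)$ and $|v'| \le 2v$.
\end{proof}

\subsection{Analysis of the chains}

We will show that in both regimes every $k$-chain, whatever its length, has the following properties:
\begin{enumerate}
\item[$(P_1)$] $\ell/2 \le p_i \le C\ell$, $p_i - q_{i-1} \ge 1/C$, and $v(p_i) \ge 1/C$ for $1 \le i \le k$;
\item[$(P_2)$] $v(r) \le C e^{- \sqrt{|r - p_i|}/C}$ and $|v'| + |Vv - f(v)| \ge Vv/C$ on the $i$-th layer;
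\item[$(P_3)$] $v(q_i) > 2/\ell$ for $1 \le i < k$.
\end{enumerate}
For a $k$-chain we write $\mu = 1 - w(q_k)$.

\begin{proposition} \label{Pthin}
In regime {\rm (I)} every $k$-chain satisfies $(P_1)$--$(P_3)$, with $C$ independent of $\xi_0$ and $\xi_1$. Moreover, $\mu \le 2 \gamma_\theta + o(1)$, and $\mu = 2 \gamma_\theta + o(1)$ if $v(q_k) \le 2/\ell$.
\end{proposition}

\begin{proof}
Let $1 \le i \le k$ and $d = - H(q_i)$. Since $|rH'| \le C$ on $(0,q_k]$, we have $v^2 \ge - 2H \ge d$ on $[(1 - d/C)\, q_i,q_i]$. As $\eps^2 \int_0^{q_i} r v^2\, dr < 1$, this gives $d \le C/(\eps \ell) = o(1)$. So $v(q_i) = o(1)$ whenever $q_i \le 2\ell$, by Lemma \ref{Lbasic} $(iii)$.

Suppose $q_{i-1} \le 2\ell$. Then Lemma \ref{Llayer} with $K = 2$ applies to the first $i$ layers. Each of them lowers $w$ by an amount $\asymp \eps^2 \ell$, so $i \le C/(\eps^2 \ell)$ and
\[
p_i - p_1 \le C i \ln \ell \le C \ell\, \frac{\ln \ell}{(\eps \ell)^2} = o(\ell),
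\]
because $\eps \ell \ge \xi_0\, \eps^{-\delta}$. If $i < k$, then $q_i \le p_i + C \ln \ell \le 2\ell$. By induction $p_i = (1 + o(1))\, \ell$ for all $i \le k$, and $(P_1)$ and $(P_2)$ follow from Lemma \ref{Llayer}.

Let $\mu_i = 1 - w(q_i)$. Since $V(p_i) = 1 - o(1)$, we have $m(p_i) = (\mu_{i-1} + \mu_i)/2 + o(1)$. Lemma \ref{Llayer} $(v)$ gives
\begin{equation} \label{inc}
4\, \eps^2 \ell^2\, \big(H(q_i) - H(q_{i-1})\big) = \big(\mu_{i-1} + \mu_i - 2\gamma_\theta + o(1)\big)(\mu_i - \mu_{i-1}).
\end{equation}
We sum over $i$. Since $\mu \ge \eps^2 \ell/C$, the term containing $H(0)$ is $o(\mu)$, and
\[
4\, \eps^2 \ell^2\, H(q_k) = \mu\, \big(\mu - 2 \gamma_\theta + o(1)\big).
\]
The left-hand side is negative, and it is $O(\eps^2) = o(\mu)$ if $v(q_k) \le 2/\ell$. This proves the claims on $\mu$.

If $v(q_i) \le 2/\ell$ for some $1 \le i < k$, then $\mu_i = 2\gamma_\theta + o(1)$. So \eqref{inc} gives $H(q_{i+1}) \ge - 2/\ell^2 + 1/(C\ell) > 0$, a contradiction. This proves $(P_3)$.
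\end{proof}

\begin{proposition} \label{Pthick}
In regime {\rm (II)} every $k$-chain satisfies $(P_1)$--$(P_3)$. Moreover, $v(q_k) > 2/\ell$ if $\xi \le 2\xi_0$, and $\mu \le 1 - 1/C$ if $\xi \ge \xi_1/2$.
\end{proposition}

\begin{proof}
It suffices to prove these claims along a subsequence of an arbitrary sequence of chains with $\eps \to 0$. The length $k$ may vary along the sequence. We may assume that $\xi$ converges, to a limit again called $\xi$, and that $q_k/\ell \to \bar\rho \in [1,\infty]$.

By \eqref{id}, the restrictions of $V$, $m$, and $H$ to $[\ell/2,q_k]$ are uniformly Lipschitz functions of $\rho = r/\ell$ on bounded sets. So we may assume that they converge locally uniformly, up to the endpoint if $\bar\rho < \infty$. Call the limits $W$, $\bar m$, and $W^{n+1} h$, and put $U = \rho^\gamma W$ and $t = \ln \rho$. By Lemma \ref{Lbasic}, $W > 0$ and $0 \le \bar m \le 1$, and for $\rho \le 1$ we have $W = 1$ and $\bar m = h = 0$.

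\emph{Step 1: averaging.} Consider an open subinterval of $(1,\bar\rho)$ on which $h_\ast < h < 0$. For bounded $s$, the function $W(\rho)^{-n/2}\, v(\ell \rho + s/\sqrt{W(\rho)})$ is within $o(1)$ in $C^2$ of a solution of \eqref{osc} at the level $h(\rho)$, locally uniformly in $\rho$. So the points $p_i/\ell$ and $q_i/\ell$ become dense in this interval. Cutting it into periods shows that, as functions of $\rho$,
\[
v^2 \rightharpoonup W^n S(h), \qquad (v')^2 \rightharpoonup W^{n+1} A(h)/P(h)
\]
weakly. Passing to the limit in \eqref{id}, we find that $(U,\bar m)$ satisfies \eqref{avg} with $\kappa = \xi^2 \rho^2 W^{n-1} = \xi^2 e^{3\gamma t/2}\, U^{n-1}$. Using \eqref{vir}, we also find
\[
\dot h = - \frac{2A}{P} + \bar m \left(\frac S2 + (n+1)\, h\right) = \frac2\gamma\, (\bar m - \gamma)\, \frac AP.
\]
Since $A' = P$, it follows that
\begin{equation} \label{adia}
A(h)\, U^{2/\gamma} \text{ is constant on the interval.}
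\end{equation}
In particular, $h$ cannot reach $h_\ast$ at a finite endpoint.

\emph{Step 2: the first interval.} If $\bar\rho = 1$, put $\rho_1 = 1$. Suppose $\bar\rho > 1$. Lemma \ref{Lstart}, applied to $\lfloor \beta \ell \rfloor$ layers with $\beta > 0$ small, gives points arbitrarily close to $1$ where $h_\ast < h < 0$. Since $\bar m(1) = 0$, $U$ increases on a fixed right neighborhood of $1$. By \eqref{adia}, $h$ stays negative from each of those points to the end of this neighborhood. So there is a largest interval $(1,\rho_1) \subset (1,\bar\rho)$ on which $h < 0$, and there $A(h)\, U^{2/\gamma} = A_0$. Lemma \ref{Lavg} applies with $t_1 = \ln \rho_1$. Hence $\rho_1 < \infty$, and one of the following holds:
\begin{enumerate}
\item[(A)] $h(\rho_1) < 0$ and $\rho_1 = \bar\rho$;
\item[(B)] $h(\rho_1) = 0$, $\bar m(\rho_1) > \gamma$, and $\xi > 2\xi_0$.
\end{enumerate}

\emph{Step 3: $p_k/\ell \to \rho_1$.} Only the upper bound in case (B) needs a proof. By Step 1 we can choose $i \le k$ with $q_i/\ell \to \rho_1$. Then $H(q_i) = o(1)$. By \eqref{id} we can fix $d > 0$ such that $m \ge \gamma + d$ at all $r < T$ with $|r/\ell - \rho_1| \le 2d$.

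Suppose that $i \le j < k$, $q_j \le (\rho_1 + d)\, \ell$, and $H(q_j) \ge H(q_i)$. Then $v(q_j) = o(1)$, and Lemma \ref{Llayer} $(i)$ and $(v)$ give
\begin{equation} \label{rise}
H(q_{j+1}) \ge H(q_j) + 1/(C\ell).
\end{equation}
Assume inductively that \eqref{rise} holds for the $N = j + 1 - i$ indices from $i$ to $j$. Since $H(q_{j+1}) < 0$, we get $N = o(\ell)$ and $v(q_{j+1-l})^2 \ge l/(C\ell)$ for $1 \le l \le N$. By Lemma \ref{Llayer} $(i)$ and $(iv)$,
\[
p_{j+1} - q_i \le C \sum_{l=1}^N \ln (\ell/l) = o(\ell).
\]
If $j + 1 < k$, then also $q_{j+1} \le p_{j+1} + C \ln \ell \le (\rho_1 + d)\, \ell$. So the induction continues up to $j = k - 1$, and $p_k \le q_i + o(\ell)$.

\emph{Step 4: conclusion.} Step 3 gives $p_k \le C\ell$. Choose any layer $[q_{i-1},q_i]$ in each chain and pass to a subsequence. If $i = 1$, or if $h = 0$ at the limit of $q_{i-1}/\ell$, then $v(q_{i-1}) = o(1)$ and Lemma \ref{Llayer} applies. Otherwise $h_\ast < h < 0$ at that limit, and the rescaled layer converges in $C^2$ to one period of a nonconstant solution of \eqref{osc}. In either case the bounds in $(P_1)$ and $(P_2)$ hold. Since the layers were arbitrary, the bounds are uniform in $i$.

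Suppose $v(q_k) \le 2/\ell$. By Lemma \ref{Lstart}, $k > b \min \{\ell,1/(\eps^2 \ell)\} \asymp \ell$, so $H \le - 1/C$ somewhere in the chain, and $\bar\rho > 1$. Since $H(q_k) \to 0$, case (B) holds. In particular $\xi > 2 \xi_0$. If this chain were part of a $(k+1)$-chain, then $(P_2)$ and $v(q_k) > 1/\ell$ would give $q_k/\ell \to \rho_1$. Then \eqref{rise} would hold with $j = k$ and give $H(q_{k+1}) > 0$, which is impossible. Applied to the initial parts of a chain, this proves $(P_3)$.

Finally, if $\xi \ge \xi_1/2$, then $\bar m(\rho_1) < 1$ by Lemma \ref{Lavg} $(iv)$, or trivially if $\rho_1 = 1$. So $w(p_k) \ge 1/C$, and $w(q_k) = w(p_k) - O(\eps^2 \ell)$ by $(P_2)$.
\end{proof}

\subsection{Main results}

For a $k$-chain set
\[
\E = \frac{8\pi}{3}\, \eps^{3+\delta} \int_0^{q_k} \big(f(v)\, v - 3 F(v)\big)\, r^2\, dr.
\]
The terms containing $\theta$ cancel, so $f(v)\, v - 3F(v) = - (3/\sigma - 1 + o(1))\, v^\sigma$. By $(P_1)$, $(P_2)$, and $|v'| \le 2v$,
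\begin{equation} \label{size}
\mu \asymp k \eps^2 \ell, \qquad - \E \asymp \eps^{3+\delta} \int_0^{q_k} v^2\, r^2\, dr \asymp \eps^{3+\delta} k \ell^2 \asymp \eps^{1+\delta} \ell \mu.
\end{equation}

Fix $\eps_0$ so small that all the preceding estimates hold for $\eps \le \eps_0$. Since $\mu < 1$, \eqref{size} shows that for all large $k$ there is no $k$-chain with $\eps = \eps_0$. Fix such a $k$. By Lemma \ref{Lstart} there is an $\eps_1 < \eps_0$ such that every solution with $\eps = \eps_1$ has a $k$-chain. Let $\Q$ be the parameter box
\[
\{(\eps,\theta,\xi)\} = [\eps_1,\eps_0] \times [0,\Theta] \times [\xi_0,\xi_1] \text{ in (I)}, \qquad \{(\eps,\xi)\} = [\eps_1,\eps_0] \times [\xi_0,\xi_1] \text{ in (II)}.
\]
Let $\B \subset \Q$ be the set where $v$ has a $k$-chain. It is relatively open, because the critical points are nondegenerate and the inequalities in the definition are strict. Let $\Sigma$ be its relative boundary.

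\begin{lemma} \label{Lbdry}
The functions $q_k \in (0,\infty]$, $\mu$, and $\E$ extend continuously to $\overline\B$. The estimates $(P_1)$, $(P_2)$, \eqref{size}, and $|v'| \le 2v$ remain valid there. At each point of $\Sigma$ we have $q_k = \infty$ or $\mu = 1$.
\end{lemma}

\begin{proof}
Take a convergent sequence in $\B$. By $(P_1)$, along a subsequence the $2k$ critical points converge, and only the limit of $q_k$ can be infinite. The pointwise estimates pass to the limit. So the limiting solution is positive up to $q_k$, and all its critical points there are nondegenerate by $(P_2)$. The limits of the critical points are therefore distinct. Since $v$ is monotone between them, there are no others. Thus the limit of $q_k$ is the $2k$-th positive critical point of the limiting solution, or $\infty$ if there is none, and it does not depend on the subsequence. Continuity of $\mu$ and $\E$ follows from $(P_2)$ by dominated convergence. If $q_k < \infty$ and $\mu < 1$ in the limit, then $q_k < T$, and $(P_3)$ shows that the limit lies in $\B$.
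\end{proof}

Hence the continuous function
\[
\psi = 1 - \mu - 1/q_k
\]
vanishes at a point of $\Sigma$ exactly when $q_k = \infty$ and $w(\infty) = 0$. At such a point we call $v$ a \emph{$k$-layer solution} of \eqref{ivp}.

We use Miranda's theorem \cite{Mi}. It says that a continuous map from a box in $\R^N$ to $\R^N$ has a zero if, for each $i$, its $i$-th component is $\ge 0$ on one face of the $i$-th pair of opposite faces and $\le 0$ on the other. Our first component is the distance to $\Sigma$, with a plus sign on $\B$ and a minus sign elsewhere. It has the required signs on the faces $\eps = \eps_1$ and $\eps = \eps_0$, and it vanishes only on $\Sigma$. The other components need only be defined, and have the required signs, on $\Sigma$. Indeed, by Tietze's theorem they can be extended first to the two faces, keeping their signs, and then to $\Q$.

\begin{theorem} \label{TI}
Let $c < 0$. For suitable $\xi_0, \xi_1$ and all large $k$, problem \eqref{ivp} has a $k$-layer solution in regime {\rm (I)} with $\E = c$ and $\theta \ge 1/C$.
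\end{theorem}

\begin{proof}
If $q_k = \infty$ at a point of $\Sigma$, then $v(q_k) \to 0$ along the approximating chains by $(P_2)$. So by Proposition \ref{Pthin} and Lemma \ref{Lbdry}, each point of $\Sigma$ satisfies
\begin{equation} \label{alt}
q_k = \infty \text{ and } \mu = 2\gamma_\theta + o(1), \qquad \text{or} \qquad q_k < \infty \text{ and } \mu = 1 \le 2 \gamma_\theta + o(1).
\end{equation}
In particular $\mu \asymp 1$ on $\Sigma$. So $- \E \asymp \xi$ there by \eqref{size}, with constants independent of $\xi_0$ and $\xi_1$. Choose $\xi_0$ small and $\xi_1$ large, and then $\eps_0$ small. On $\Sigma$ we then have $\E > c$ when $\xi = \xi_0$ and $\E < c$ when $\xi = \xi_1$.

By \eqref{Theta} and $\mu \le 1$, only the first alternative in \eqref{alt} is possible when $\theta = 0$, and only the second when $\theta = \Theta$. So on $\Sigma$ we have $\psi \ge 0$ when $\theta = 0$ and $\psi < 0$ when $\theta = \Theta$. Miranda's theorem gives a point of $\Sigma$ where $\psi = 0$ and $\E = c$. There $2 \gamma_\theta = 1 + o(1)$, so $\theta$ is bounded away from zero.
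\end{proof}

\begin{theorem} \label{TII}
Let $\lambda \in \R$. For all large $k$, problem \eqref{ivp} has a $k$-layer solution in regime {\rm (II)}.
\end{theorem}

\begin{proof}
We use Proposition \ref{Pthick} and Lemma \ref{Lbdry}. Near a point of $\Sigma$ with $\xi = \xi_0$ the chains have $v(q_k) > 2/\ell$, so $q_k$ is bounded by $(P_2)$. At that point $\mu = 1$ and $\psi < 0$. At a point of $\Sigma$ with $\xi = \xi_1$ we have $\mu < 1$, so $q_k = \infty$ and $\psi > 0$. Miranda's theorem gives a zero of $\psi$ on $\Sigma$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}} \label{S3}

We need the Nehari and Poho\v{z}aev identities (cf.\ Ianni and Ruiz \cite[Proposition 2.5]{IR}). Since $\sigma$ lies outside the usual range, we include the short radial proof.

\begin{lemma} \label{Lpoh}
Let $2 < \sigma < 3$ and let $u$ be a solution of \eqref{sps} with $|g(u)\, u| + |G(u)| \le C\, |u|^\sigma$. Put $I_1 = \int |\nabla u|^2\, dx$ and $I_2 = \int \phi_u\, u^2\, dx$. Then
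\begin{gather*}
I_1 + I_2 = \int \big(\lambda\, |u|^3 + g(u)\, u\big)\, dx, \qquad \frac12\, I_1 + \frac54\, I_2 = \int \big(\lambda\, |u|^3 + 3\, G(u)\big)\, dx,\\
\Phi_\lambda(u) = \frac23 \int \big(g(u)\, u - 3\, G(u)\big)\, dx.
\end{gather*}
\end{lemma}

\begin{proof}
Write $\phi = \phi_u$ and $r = |x|$, and set
\[
\Pi_1 = r^2 u u', \qquad \Pi_2 = r^3 \left(\frac12\, (u')^2 - \frac12\, \phi u^2 + \frac\lambda3\, |u|^3 + G(u)\right) - \frac14\, r^2 \phi'\, (r\phi)'.
\]
The equations for $u$ and $\phi$ give
\begin{gather*}
\Pi_1' = r^2 \left((u')^2 + \phi u^2 - \lambda\, |u|^3 - g(u)\, u\right),\\
\Pi_2' = r^2 \left(- \frac12\, (u')^2 - \frac54\, \phi u^2 + \lambda\, |u|^3 + 3\, G(u)\right).
\end{gather*}
These are integrable, so $\Pi_1$ and $\Pi_2$ have limits at infinity. Hardy's inequality for $u, \phi \in D^{1,2}(\R^3)$ shows that $\Pi_1/r$ and $\Pi_2/r$ are integrable, so both limits are zero. This gives the first two identities. The third follows from $\frac12 I_1 + \frac14 I_2 = \frac23\, (I_1 + I_2) - \frac13\, (\frac12 I_1 + \frac54 I_2)$.
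\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $v$ be a $k$-layer solution of \eqref{ivp}, and define $u$ and $\lambda$ by \eqref{sub}. Since $w(\infty) = 0$, $V(r) = r^{-1} \int_0^r w$ tends to zero. So $\alpha^{\sigma-2}\, V$ is indeed the Newtonian potential $\phi_u$. By $(P_2)$ and $|v'| \le 2v$, both $u$ and $\nabla u$ decay faster than any power. Also $0 < u \le C\alpha < t_0$. Thus $u$ is a positive solution of \eqref{sps} with $k$ layers.

Since $\alpha^{3 - \sigma/2} = \eps^{3+\delta}$, Lemma \ref{Lpoh} gives $\Phi_\lambda(u) = \E$. By \eqref{size} with $\mu = 1$,
\[
k \asymp \frac{1}{\eps^2 \ell}, \qquad - \Phi_\lambda(u) \asymp \eps^{1+\delta} \ell, \qquad I_1 + I_2 = 4\pi \eps^{3+\delta} \int_0^\infty \big((v')^2 + V v^2\big)\, r^2\, dr \le C \eps^{1+\delta} \ell.
\]
For the solutions of Theorem \ref{TI} the energy is $c$ and $k \asymp \eps^{\delta - 1}$. So $\lambda = \theta/\eps \asymp k^{1/(1-\delta)}$, which proves $(i)$. For those of Theorem \ref{TII}, $k \asymp 1/\eps$ and $\eps^{1+\delta} \ell \asymp k^{-\delta}$, which proves $(ii)$.
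\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $I_3 = \int |u|^\sigma\, dx > 0$. Lemma \ref{Lpoh} gives
\[
\lambda \int |u|^3\, dx = 3 I_1 + \left(\frac{12}{\sigma} - 5\right) I_3, \qquad I_2 = 2 I_1 + \left(\frac{12}{\sigma} - 4\right) I_3,
\]
and $\Phi_\lambda(u) = - (2/\sigma - 2/3)\, I_3$. Since $\sigma \le 12/5$, we get $\lambda > 0$ and $I_1, I_3 \le I_2$. Let $s = 3\sigma/(12 - 2\sigma) \in (3/4,1]$. The Hardy--Littlewood--Sobolev, H\"older, and Sobolev inequalities give
\[
I_2 \le C\, \|u\|_{12/5}^4 \le C\, I_3^{4s/\sigma}\, I_1^{2 - 2s} \le C\, I_3^{4s/\sigma}\, I_2^{2-2s},
\]
where $C$ depends only on $\sigma$. So $I_3^{2s-1} \le I_2^{2s-1} \le C\, I_3^{4s/\sigma}$. Since $4s/\sigma > 1 \ge 2s - 1$, $I_3$ is bounded below by a positive constant depending only on $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $18/7 < \sigma < 3$, (a) and (b) are contained in \cite[Theorem 1.1]{PS}, whose weak solutions are classical by elliptic regularity. For $12/5 < \sigma < 18/7$ they follow from Theorem \ref{T1}. For $\sigma \le 12/5$, Theorem \ref{T2} shows that (a) fails when $- c_\sigma < c < 0$ and that (b) fails for every $\lambda$.
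\end{proof}

\end{document}
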